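\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\ta}{\tilde a}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\ad}{ad}
\allowdisplaybreaks

\begin{document}
\title{The classification of $(\Theta_n,sl_n)$-graded Lie algebras for all $n\ge4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
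We classify the Lie algebras graded by the weight system $(\Theta_n,sl_n)$, and find their central extensions, for every $n\ge4$. Baranov and Yaseen did this for $n\ge7$, and for $n=5,6$ under the assumption that certain products vanish. We need no such assumption. In each case the coordinate algebras are characterized by an explicit finite list of identities of degree three. For $n=5,6$ we also show that the only simple algebras excluded by the earlier assumption are split exceptional Lie algebras over extensions of the ground field.
\end{abstract}
\maketitle

\section{Introduction}

Lie algebras graded by reduced root systems were classified up to central isogeny by Berman and Moody \cite{BM} and by Benkart and Zelmanov \cite{BZ}. Their central extensions were found by Allison, Benkart and Gao \cite{ABG1}, and the systems $BC_r$ were treated in \cite{ABG2,BS}. One may also allow sets of weights which are not root systems. Bahturin and Benkart \cite{BB} and Benkart and Elduque \cite{BE} added the weights of the natural $sl_n$-module and its dual to $A_{n-1}$. Baranov and Yaseen \cite{BY} added those of their squares as well.

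Let $\F$ be a field of characteristic zero and let $\g=sl_n(\F)$. Let $V$ be the natural module, with weights $\varepsilon_1,\dots,\varepsilon_n$. Put $S=S^2V$ and $\Lambda=\wedge^2V$, denote dual modules by primes, and let
\[
\Theta_n=\{0,\ \pm\varepsilon_i\pm\varepsilon_j,\ \pm\varepsilon_i,\ \pm2\varepsilon_i\mid 1\le i\ne j\le n\}.
\]
A Lie algebra $L\supseteq\g$ is \emph{$\Theta_n$-graded} if it is the sum of its weight spaces with weights in $\Theta_n$ and is generated by those of non-zero weight. Equivalently \cite[Section 2]{BY}, $\g$ generates $L$ as an ideal and
\begin{equation}\label{dec}
L=(\g\otimes A)\oplus(V\otimes B)\oplus(V'\otimes B')\oplus(S\otimes C)\oplus(S'\otimes C')\oplus(\Lambda\otimes E)\oplus(\Lambda'\otimes E')\oplus D,
\end{equation}
where $D$ is the centralizer of $\g$. For $n=4$ we have $\Lambda\cong\Lambda'$ and omit $E'$. Isomorphisms of $\Theta_n$-graded algebras are understood to be the identity on $\g$.

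The main theorem of \cite{BY} says that $L$ is centrally isogenous to the unitary Lie algebra of a hermitian form over an associative algebra, provided that $n\ge7$, or $n=5,6$ and
\begin{equation}\label{cond}
\begin{aligned}
&[\Lambda\otimes E,\Lambda\otimes E]=[\Lambda'\otimes E',\Lambda'\otimes E']=0&&(n=5,6),\\
&[\Lambda\otimes E,V\otimes B]=[\Lambda'\otimes E',V'\otimes B']=0&&(n=5).
\end{aligned}
\end{equation}
The case $n=2$ is part of the $BC_1$ theory of Benkart and Smirnov \cite{BS}. De Medts and Smet \cite{DS} recently settled the case $n=3$, in terms of structurable algebras with an idempotent $t$ such that $t+\bar t=1$. For $n=4$, Yaseen \cite{Y} described the multiplication and a coordinate algebra, but we know of no characterization of the algebras which occur. We deal with all the remaining cases.

\begin{thm}\label{main}
Let $n\ge4$. Up to isomorphism, the centerless $\Theta_n$-graded Lie algebras correspond bijectively to the coordinate algebras $\fb$ of Definition~\ref{def5} (for $n\ge5$) and Definition~\ref{def4} (for $n=4$). The $\Theta_n$-graded Lie algebras with coordinate algebra $\fb$ are the central quotients of an explicitly constructed Lie algebra $\widehat{\cL}(\fb)$, which is their universal covering algebra.
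\end{thm}

Together with \cite{BS,DS}, this completes the classification up to central isogeny for all $n\ge2$. We proceed in the following steps.
\begin{enumerate}
\item We discard $D$ and express the remaining product through bilinear operations on the multiplicity spaces (Propositions \ref{mult5} and \ref{mult4}).
\item We reduce the Jacobi identity to a short list of quadruples of weights (Proposition \ref{test}) and evaluate it there (Theorems \ref{id5} and \ref{id4}). For $n\ge5$ the outcome is the coordinate algebra of \cite{BY} with an additional \emph{cross product}, which measures the failure of associativity.
\item We show that these cubic identities suffice to construct a Lie algebra (Proposition \ref{der} and Theorem \ref{class}). This replaces the unitary model of \cite{BY}, which does not cover the new cases.
\item We prove that a simple algebra of any dimension which violates \eqref{cond} is split over an extension of $\F$, of type $E_6$, $E_7$ or $E_8$ if $n=5$ and of type $E_7$ if $n=6$ (Theorem \ref{simple}). We do not give the analogous list for $n=4$.
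\end{enumerate}

Restriction to $so_n$ or $sp_n$ turns $L$ into a $BC_{\lfloor n/2\rfloor}$-graded algebra. In particular, our cross product for $n=6$ reflects the alternative coordinate algebras of type $C_3$ in \cite{ABG2}. Our description of central extensions follows the pattern of \cite{ABG1,BY}. Simple Lie algebras with a finite grading were described in general by Zelmanov \cite{Z}; the proof in step (4) does not use his theorem.

Section \ref{s2} contains the preliminaries. Steps (1) and (2) occupy Sections \ref{s3} and \ref{s4}, and steps (3) and (4) are carried out in Section \ref{s5}.

\section{Reduced algebras and invariant forms}\label{s2}

From now on $n\ge4$. We call $\g,V,V',S,S',\Lambda,\Lambda'$ the \emph{basic modules} and give them the \emph{degrees} $0,1,-1,2,-2,2,-2$. Let $v_1,\dots,v_n$ be the standard basis of $V_+=V$ and let $v_{1'},\dots,v_{n'}$ be the dual basis of $V_-=V'$. The duality defines a symmetric form $(\,|\,)$ on $V\oplus V'$. Matrix units are denoted by $e_{ij}$.

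The symbols $1,\dots,n$ (positive) and $1',\dots,n'$ (negative) are \emph{signed indices}, with $i''=i$ and $\varepsilon_{i'}=-\varepsilon_i$. Signed indices are \emph{independent} if their underlying numbers are distinct. We abbreviate the weights $\varepsilon_i$ and $\varepsilon_i+\varepsilon_j$ to $i$ and $ij$.

\subsection{Reduced algebras}
\begin{defn}
A \emph{reduced algebra} is a direct sum $N$ of basic modules with an anticommutative $\g$-equivariant product $x\cdot y$ and a distinguished submodule $\g\subseteq N$ whose elements multiply by the module action. Put
\[
J(x,y,z)=(x\cdot y)\cdot z-x\cdot(y\cdot z)-(x\cdot z)\cdot y.
\]
We call $N$ \emph{admissible} if there is a skew-symmetric $\g$-invariant bilinear map $d\colon N\times N\to\End_\g N$ such that
\begin{equation}\label{adm}
J(x,y,z)+d(x,y)z+d(y,z)x+d(z,x)y=0.
\end{equation}
\end{defn}

Let $L$ be $\Theta_n$-graded. Write $L=N\oplus D$ as in \eqref{dec}, and $[x,y]=x\cdot y+\langle x,y\rangle$ for $x,y\in N$, where $x\cdot y\in N$ and $\langle x,y\rangle\in D$. Then $N$ is an admissible reduced algebra, with $d(x,y)=\ad\langle x,y\rangle|_N$.

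An invariant bilinear map on two basic modules, with values in a trivial module, vanishes on weight vectors whose weights are not opposite. It is determined by its value on any one pair of non-zero vectors of opposite extremal weights. The extremal weights of a basic module span a space of dimension $n-1\ge3$, so one of them lies outside any given plane. We use these facts repeatedly.

\begin{lem}\label{uniq}
Let $d_1,d_2,d_3\colon N\times N\to\End_\g N$ be invariant bilinear maps such that $d_1(x,y)z+d_2(y,z)x+d_3(z,x)y=0$ identically. Then all $d_i$ are zero.
\end{lem}
\begin{proof}
Take $x,y$ of extremal weights $\pm\mu$. In any simple submodule take $z\ne0$ of weight different from $\pm\mu$. The last two terms vanish, so $d_1(x,y)$ kills $z$ and hence the submodule. The other two maps are treated alike.
\end{proof}

Thus $d$ in \eqref{adm} is unique. It is computed from the formula
\begin{equation}\label{dform}
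d(x,y)z=-J(x,y,z)\qquad(x,y\text{ of weights }\pm\mu,\ z\text{ of weight}\ne\pm\mu).
\end{equation}

\subsection{Invariant forms}\label{inv}
Let $f$ be an invariant form on a tensor product of $k\le4$ basic modules, which we call \emph{vertices}. Each vertex is a direct summand of a product of one or two copies of $V$ or $V'$, its \emph{upper} and \emph{lower legs}. We extend $f$ to all the legs by the equivariant projections.

We use the first fundamental theorem for $SL_n$ \cite[Chapter II]{W} in the following form. The form $f$ vanishes unless the total degree is divisible by $n$. In degree $0$ it is a linear combination of complete contractions of upper with lower legs. In degree $n$ it is a linear combination of products of the determinant of $n$ upper legs with a complete contraction of the remaining legs. Degree $-n$ is dual to this.

A complete contraction is a graph on the vertices with at most four edges. A graph with a loop vanishes on the basic modules. Label the edges of a graph by distinct numbers $i$ and put $v_i,v_{i'}$ on the ends of edge $i$. At these \emph{standard vectors} the given contraction equals $1$ and all other contractions vanish.

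For $n=4$ each vertex $\Lambda$ may be given degree $2$ or $-2$. We choose these degrees so as to minimize the absolute value of the total degree. If the total degree is then a positive multiple of $4$, every vertex $\Lambda$ has degree $-2$. A determinant takes at most one leg from $S$, so in this case
\begin{equation}\label{oneleg}
\text{a non-zero determinant takes at most one leg from each vertex.}
\end{equation}

\begin{lem}\label{tri}
The invariant trilinear forms on basic modules are spanned by the triangles and paths, by the determinants on $\Lambda\otimes\Lambda\otimes\Lambda$ for $n=6$ and on $\Lambda\otimes\Lambda\otimes V$ for $n=5$, and by the duals of these determinants. A form which vanishes on all triples of vectors of non-zero weights is zero.
\end{lem}
\begin{proof}
Graphs without loops on three vertices are triangles or paths. They are detected by standard vectors, whose weights are non-zero. For $n\ge5$ the total degree $n$ arises only from the degrees $(2,2,2)$ or $(2,2,1)$, and the determinant is detected by distinct basis vectors. For $n=4$, non-zero total degree is excluded by \eqref{oneleg}.
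\end{proof}

\section{Multiplication in $\Theta_n$-graded Lie algebras}\label{s3}

\subsection{The case $n\ge5$}
A \emph{coordinate system} is a space $\fb=\fa\oplus\cB$ with the following bilinear operations. No associativity is assumed.

(a) The space $\fa=\bigoplus_{s,t=\pm}\fa_{st}$ is a unital algebra with involution $\alpha\mapsto\bar\alpha$, such that $\fa_{st}\fa_{ru}\subseteq\delta_{tr}\fa_{su}$ and $\overline{\fa_{st}}=\fa_{-t,-s}$.

(b) There is a unital action of $\fa$ on $\cB=\cB_+\oplus\cB_-$ with $\fa_{st}\cB_r\subseteq\delta_{tr}\cB_s$. There are also products $\cB_s\times\cB_t\to\fa_{s,-t}$ with $\overline{\beta\delta}=\delta\beta$.

We write
\[
\fa=\begin{pmatrix}A&M\\ M'&\bar A\end{pmatrix},\quad \cB_+=B,\quad\cB_-=B',\quad M=C\oplus E,\quad M'=C'\oplus E',
\]
where $C,C'$ consist of the skew elements and $E,E'$ of the symmetric ones. The \emph{dual} of a statement is obtained by interchanging the signs $+$ and $-$.

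(c) There are \emph{cross products}
\[
M\times M\to E'\quad(n=6);\qquad M\times M\to B',\quad M\times B\to E'\quad(n=5),
\]
with $m\times p=-p\times m$ and $\bar m\times y=m\times y$ for $m,p\in M$ and $y\in M\oplus B$. There are also dual cross products with the dual properties. We put $b\times m=m\times b$ for $b\in B$, and dually. All other cross products are zero. In particular, all are zero for $n\ge7$.

Juxtaposition binds more tightly than $\times$. For $u\in V_s$, $w\in V_t$, $\alpha\in\fa_{s,-t}$ and $\beta\in\cB_s$ put
\[
\alpha_{uw}=u\otimes w\otimes\alpha-w\otimes u\otimes\bar\alpha,\qquad\beta_u=u\otimes\beta.
\]
Let $N(\fb)$ be the span of these elements modulo its trivial submodule. It is the module \eqref{dec} without $D$, and the identity element of $A$ gives the distinguished copy of $\g$. Define an anticommutative product on $N(\fb)$ by
\begin{align*}
\alpha_{uw}\cdot\gamma_{xy}&=(w|x)(\alpha\gamma)_{uy}-(u|x)(\bar\alpha\gamma)_{wy}-(w|y)(\alpha\bar\gamma)_{ux}+(u|y)(\bar\alpha\bar\gamma)_{wx}\\
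&\qquad+(u\wedge w\wedge x\wedge y)\otimes(\alpha\times\gamma),\\
\alpha_{uw}\cdot\beta_x&=(w|x)(\alpha\beta)_u-(u|x)(\bar\alpha\beta)_w+(u\wedge w\wedge x)\otimes(\alpha\times\beta),\\
\beta_u\cdot\delta_w&=(\beta\delta)_{uw}.
\end{align*}
Here the elements of $\g\otimes A$ are represented by traceless tensors, and $\wedge^kV_s$ is identified with $\wedge^{n-k}V_{-s}$ by the determinant.

We write $i$ for $v_i$ in subscripts. For independent signed indices we then have
\begin{equation}\label{r1}
\alpha_{ij}=-\bar\alpha_{ji},\quad\alpha_{ij}\cdot\gamma_{j'k}=(\alpha\gamma)_{ik},\quad\alpha_{ij}\cdot\beta_{j'}=(\alpha\beta)_i,\quad\beta_i\cdot\delta_j=(\beta\delta)_{ij}.
\end{equation}
For a permutation of $1,\dots,n$ with sign $\varsigma$, listed in the order in which the indices appear, we have
\begin{equation}\label{r2}
\begin{aligned}
&m_{ij}\cdot p_{kl}=\varsigma(m\times p)_{q'r'}&&(n=6),\\
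&m_{ij}\cdot p_{kl}=\varsigma(m\times p)_{q'},\qquad m_{ij}\cdot b_k=\varsigma(m\times b)_{q'r'}&&(n=5),
\end{aligned}
\end{equation}
and dually.

\begin{prop}\label{mult5}
For $n\ge5$, the reduced algebras are exactly the algebras $N(\fb)$, and $N(\fb)$ determines $\fb$.
\end{prop}
\begin{proof}
The product just defined is equivariant and makes $N(\fb)$ a reduced algebra. Conversely, the multiplicity spaces of a reduced algebra give the space $\fb$ and the involution. We use \eqref{r1} and \eqref{r2} to define the operations. They do not depend on the numbers chosen, since the alternating group in $SL_n$ is $3$-transitive and the determinant is alternating. Anticommutativity and the action of $\g$ give the conditions in (a)--(c). The given product and that of $N(\fb)$ agree on the vectors in \eqref{r1} and \eqref{r2}, so they coincide by Lemma~\ref{tri}.
\end{proof}

\subsection{The case $n=4$}
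Here we collect three multiplicity spaces into $M=C\oplus E\oplus C'$. We write $m=m_C+m_E+m_{C'}$ and put
\[
\sigma m=m-2m_C,\qquad\tau m=m-2m_{C'},\qquad m^*=\sigma\tau m.
\]
A \emph{coordinate system} $\fb=A\oplus M\oplus B\oplus B'$ consists of a unital algebra $A$, unital actions
\[
A\times B\to B,\qquad B'\times A\to B',\qquad A\times M\to M,
\]
a symmetric product $\circ\colon M\times M\to A$, and products
\[
B\times B'\to A,\quad B\times B\to C\oplus E,\quad B'\times B'\to C'\oplus E,\quad M\times B\to B',\quad M\times B'\to B.
\]
For $b,f\in B$ we require
\[
AC\subseteq C\oplus E,\qquad C\circ C=0,\qquad CB=0,\qquad fb=\sigma(bf),
\]
together with the dual conditions. The \emph{dual} of a statement is now obtained by interchanging $B$ with $B'$, $C$ with $C'$ and $\sigma$ with $\tau$, and reversing the order of the factors in the products on $A\times A$, $A\times B$, $B'\times A$ and $B\times B'$. We also put
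\[
ma:=(am^*)^*\qquad(m\in M,\ a\in A).
\]

Let $N(\fb)$ be the module \eqref{dec} without $D$. For a permutation $(i,j,k,l)$ of $(1,2,3,4)$ with sign $\varsigma$, put $a_{ij'}=e_{ij}\otimes a$, $b_i=v_i\otimes b$, $b'_{i'}=v_{i'}\otimes b'$, $c_{ii}=v_i^2\otimes c$ and
\[
m_{ij|kl}=v_iv_j\otimes m_C+(v_i\wedge v_j)\otimes m_E+\varsigma\,v_{k'}v_{l'}\otimes m_{C'}.
\]
The elements $m_{ij|kl}$ form the weight space of weight $ij=k'l'$, and
\[
m_{ji|kl}=-(\sigma m)_{ij|kl},\qquad m_{ij|lk}=(\tau m)_{ij|kl}.
\]

\begin{prop}\label{mult4}
There is a unique structure of a reduced algebra on $N(\fb)$ such that
\begin{equation}\label{r3}
\begin{aligned}
a_{ij'}\cdot\ta_{jk'}&=(a\ta)_{ik'},& b_i\cdot b'_{j'}&=(bb')_{ij'},\\
a_{ij'}\cdot b_j&=(ab)_i,& b'_{i'}\cdot a_{ij'}&=(b'a)_{j'},\\
a_{ik'}\cdot m_{kj|il}&=(am)_{ij|kl},& m_{ij|kl}\cdot p_{il|kj}&=\varsigma(m\circ p)_{ik'},\\
b_i\cdot f_j&=(bf)_{ij|kl},& b'_{k'}\cdot f'_{l'}&=\varsigma(b'f')_{ij|kl},\\
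m_{ij|kl}\cdot b'_{j'}&=(mb')_i,& m_{ij|kl}\cdot b_l&=\varsigma(mb)_{k'}.
\end{aligned}
\end{equation}
Every reduced algebra for $n=4$ arises in this way from a unique $\fb$. Moreover,
\begin{equation}\label{r4}
\begin{aligned}
a_{lj'}\cdot m_{ij|kl}&=(ma)_{il|kj},&a_{ij'}\cdot m_{ji|kl}&=((am)_C)_{ii},\\
a_{ji'}\cdot c_{ii}&=2(ac)_{ji|kl},& c_{ll}\cdot m_{ij|kl}&=-2\varsigma(c\circ m)_{lk'}.
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{tri}, the triples of modules carrying a non-zero invariant are
\[
(\g,\g,\g),\quad(\g,X,Y),\quad(\g,V,V'),\quad(Y,V,V),\quad(X,V',V'),
\]
where $X\in\{S,\Lambda\}$ and $Y\in\{S',\Lambda\}$. The first carries two independent invariants and each of the others carries one. These correspond exactly to the components of the operations allowed in $\fb$, and \eqref{r3} prescribes their values at standard vectors.

The formulas for different permutations are consistent. Indeed, over an extension of $\F$, multiply a permutation matrix by a fourth root $\zeta$ of its sign. The resulting element of $SL_4$ permutes the indices and multiplies $b_i$, $m_{ij|kl}$, $b'_{i'}$ by $\zeta,\zeta^2,\zeta^{-1}$, and this preserves \eqref{r3}. The symmetry conditions on $\fb$ express anticommutativity.

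The first formula of \eqref{r4} follows from $m_{ji|lk}=-m^*_{ij|kl}$. The other three reduce to \eqref{r3} on applying $e_{ki}$, $e_{ki}$ and $e_{il}$, respectively, which are injective on the weight spaces concerned.
\end{proof}

The substitution $a_{ij'}\mapsto-a_{ji'}$, $b_i\leftrightarrow b'_{i'}$, $m_{ij|kl}\mapsto\varsigma m_{kl|ij}$ turns \eqref{r3} into its dual. So for $n=4$, just as for $n\ge5$, negating all weights in a calculation gives the dual result.

\section{The coordinate algebra}\label{s4}

\subsection{Test quadruples}
A \emph{test quadruple} is one of the following quadruples of weights, up to order, overall sign and permutation of $1,\dots,n$. For all $n$ we take
\begin{equation}\label{quad}
\{ij,\ j'k,\ k'l,\ l'i'\},\qquad\{i',\ ij,\ j'k,\ k'\},
\end{equation}
with independent signed indices. For $n=4$ we omit the first one when $i,j,k',l$ all have the same sign. In addition we take
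\begin{align*}
n=6:&\quad\{12,13,45,61'\},\ \{12,34,5,6\};\\
n=5:&\quad\{12,34,1,51'\},\ \{12,13,45,1'\},\ \{12,3,4,5\};\\
n=4:&\quad\{11,23,24,34\},\ \{1,2,3,4\}.
\end{align*}
In each test quadruple the sum is zero and no two weights are opposite.

\begin{prop}\label{test}
A reduced algebra is admissible if and only if $J(x,y,z)=0$ whenever the weights of $x,y,z$ are three members of a test quadruple.
\end{prop}
\begin{proof}
Necessity is clear from \eqref{adm}. For the converse, restrict $J$ to three simple submodules and project its values onto a basic module. We get an invariant form $f$ with four vertices which vanishes on test quadruples. We claim that $f$ is a combination of products of two invariant bilinear forms. By duality we may assume that the total degree is non-negative.

\emph{Degree $0$.} A disconnected graph without loops is a product of two bilinear forms. A connected graph is a cycle or a path, and the weights of its standard vectors are as in \eqref{quad}. So its coefficient in $f$ is zero, except possibly when $n=4$ and all vertices have degree $\pm2$.

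Consider this exception. If all vertices are $\Lambda$, the claim holds because $\Lambda\otimes\Lambda$ is a sum of three non-isomorphic simple modules, so there are only three independent invariants. Otherwise, up to duality, one vertex is $S$. On the basic modules all connected graphs give multiples of one form $\operatorname{tr}(x_1x_2x_3x_4)$, where $x_1\in S$ and the signs of the degrees alternate. This form is non-zero at the weights $11,1'2',23,3'1'$, which make up the test quadruple $\{11,34,23,24\}$. The products of bilinear forms vanish there, so the claim follows.

\emph{Positive degree, $n\ge5$.} For $n\ge7$ the product preserves degree, so $f=0$. For $n=5,6$ the total degree is $n$, and the degrees of the vertices are
\[
(2,2,1,1),\ (2,2,2,0)\quad(n=6);\qquad(2,1,1,1),\ (2,2,1,0),\ (2,2,2,-1)\quad(n=5).
\]
If there is no lower leg, $f$ is a multiple of the determinant. The quadruple $\{12,34,5,6\}$ or $\{12,3,4,5\}$ then shows that $f=0$.

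Otherwise there are one lower leg $\varphi$ and $n+1$ upper legs $u_0,\dots,u_n$. We have $f=\sum c_kf_k$, where
\[
f_k=(-1)^k\varphi(u_k)\det(u_0,\dots,\widehat{u_k},\dots,u_n),\qquad\textstyle\sum_k f_k=0.
\]
Put $\varphi=v_{1'}$ and $u_k=u_l=v_1$, and place $v_2,\dots,v_n$ on the other legs. The value of $f$ is $\pm(c_k-c_l)$. For the degrees $(2,2,2,0)$ and $(2,2,2,-1)$, the test quadruples therefore give $c_k=c_l$ whenever $k,l$ belong to different vertices of degree $2$. For $(2,2,1,0)$ they give $c_k=c_l$ whenever $k$ is the leg of $V$ and $l$ belongs to a vertex of degree $2$. Hence all the $c_k$ are equal, except possibly the one for the upper leg of $\g$. The corresponding $f_k$ has a loop, so $f=0$.

\emph{Positive degree, $n=4$.} In degree $8$ all vertices are $S$, and $f=0$ because $S\cdot S=0$. In degree $4$, \eqref{oneleg} leaves three cases.
\begin{itemize}
\item On $(V,V,V,V)$ the only invariant is the determinant, which is detected by $\{1,2,3,4\}$.
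\item On $(S,V,V,\g)$ the only invariant is $(u^2,v,w,x)\mapsto\det(u,xu,v,w)$. It is non-zero at $(v_1v_4,v_1,v_2,e_{31})$.
\item On $(S,S,\g,\g)$ the invariants are spanned by $\det(u,w,xu,yw)$ and $\det(u,w,yu,xw)$, as functions of $(u^2,w^2,x,y)$. Only the second is non-zero at $(v_3v_4,v_2v_3,e_{12},e_{23})$. Only the first is non-zero after $e_{12}$ and $e_{23}$ are interchanged.
\end{itemize}
The weights used in the last two cases are of the form \eqref{quad}, since $14=3'2'$ and $23=4'1'$. This proves the claim.

Applying the claim to the summands of a fixed decomposition of $N$, we obtain invariant maps $d_i$ with $-J(x,y,z)=d_1(x,y)z+d_2(y,z)x+d_3(z,x)y$. Since $J$ is alternating, Lemma \ref{uniq} shows that the $d_i$ are equal and skew-symmetric.
\end{proof}

Since $SL_n$ acts on $N$ by automorphisms, it is enough to check one triple of weights in each orbit of the Weyl group. In the tables below, a row lists vectors $x,y,z$, the subscript common to the three terms of $J(x,y,z)$, and the coordinates of these terms. The condition $J=0$ says that the first coordinate is the sum of the other two.

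\subsection{The case $n\ge5$}
\begin{defn}\label{def5}
For $n\ge5$, a \emph{coordinate algebra} is a coordinate system satisfying the following identities and their duals. For $(x,y,z)$ in $\fa\times\fa\times\fa$, $\fa\times\fa\times\cB$ or $\fa\times\cB\times\cB$,
\begin{equation}\label{A}
(xy)z-x(yz)=-y\times(x\times z).
\end{equation}
For $a\in A$, $m,p,q\in M$, $b,f\in B$, $b'\in B'$ and $y\in M\oplus B$,
\begin{gather}
am\times y=m\times ay=\bar a(m\times y),\label{B}\\
m(p\times q)=-p(m\times q),\label{C}\\
m\times bf+(m\times b)f+(m\times f)b=0,\label{D}\\
(m\times p)b=0\qquad\text{if }n=6,\label{E}\\
m(p\times b)=b(p\times m),\quad(m\times p)b'=p\times mb',\quad bb\times b=0\qquad\text{if }n=5.\label{F}
\end{gather}
\end{defn}

The conditions \eqref{cond} say exactly that all cross products vanish. In that case the definition asks for an associative algebra with involution and a module with a hermitian form, as in \cite{BY}.

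\begin{thm}\label{id5}
For $n\ge5$, $N(\fb)$ is admissible if and only if $\fb$ is a coordinate algebra.
\end{thm}
\begin{proof}
The triples taken from \eqref{quad} have the forms
\[
(\alpha_{ij},\gamma_{j'k},\tilde\gamma_{k'l}),\qquad(\alpha_{ij},\gamma_{j'k},\beta_{k'}),\qquad(\alpha_{ij},\beta_{j'},\delta_k).
\]
By \eqref{r1}, the first two terms of $J$ give the associator of the coordinates. The third term vanishes unless $x\cdot z$ is a cross product. Up to duality, this happens only in the rows above the inner line in each of the following tables. The rows below it cover the triples from the other test quadruples. All entries follow from \eqref{r1} and \eqref{r2}; here $h\in B$ and $p'\in M'$.

For $n=6$:
\[
\begin{array}{l|c|ccc}
x,y,z&&(x\cdot y)\cdot z&x\cdot(y\cdot z)&(x\cdot z)\cdot y\\ \hline
m_{12},p'_{2'3'},q_{34}&14&(mp')q&m(p'q)&(m\times q)\times p'\\ \hline
a_{61'},m_{12},p_{45}&1'3'&am\times p&\bar a(m\times p)&0\\
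a_{61'},m_{12},p_{13}&4'5'&am\times p&0&m\times ap\\
m_{12},p_{13},q_{45}&16'&0&-m(p\times q)&-p(m\times q)\\
m_{12},p_{34},b_5&6'&-(m\times p)b&0&0\\
m_{12},b_3,f_4&5'6'&0&m\times bf&0
\end{array}
\]
For $n=5$:
\[
\begin{array}{l|c|ccc}
x,y,z&&(x\cdot y)\cdot z&x\cdot(y\cdot z)&(x\cdot z)\cdot y\\ \hline
m_{12},p'_{2'3'},q_{34}&14&(mp')q&m(p'q)&-p'\times(m\times q)\\
m_{12},p'_{2'3'},b_3&1&(mp')b&m(p'b)&(m\times b)\times p'\\
m_{12},b'_{2'},b_3&13&(mb')b&m(b'b)&-(m\times b)\times b'\\ \hline
a_{51'},m_{12},p_{34}&1'&-am\times p&-\bar a(m\times p)&0\\
a_{51'},b_1,p_{34}&1'2'&-p\times ab&-\bar a(p\times b)&0\\
a_{51'},m_{12},b_1&3'4'&-am\times b&0&-m\times ab\\
m_{12},p_{34},b_1&15'&-b(m\times p)&m(p\times b)&0\\
m_{12},p_{13},q_{45}&1&0&-m(p\times q)&-p(m\times q)\\
m_{21},p_{45},b'_{1'}&3'1'&-(m\times p)b'&0&-p\times mb'\\
m_{21},p_{31},b'_{1'}&4'5'&0&-m\times pb'&-p\times mb'\\
m_{12},b_3,f_4&5'&-(m\times b)f&m\times bf&(m\times f)b\\
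b_1,f_2,h_3&4'5'&bf\times h&-fh\times b&-bh\times f
\end{array}
\]
In the second table, the tenth row follows from the ninth. The last row is the linearization of $bb\times b=0$, because $bf\times h=fb\times h$. So the conditions of Proposition \ref{test} are precisely \eqref{A}--\eqref{F} and their duals.
\end{proof}

\subsection{The case $n=4$}
In a word such as $\tau a\tau p$, the operators are applied from right to left.

\begin{defn}\label{def4}
For $n=4$, a \emph{coordinate algebra} is a coordinate system in which $A$ is associative and the following identities and their duals hold, for $a,\ta\in A$, $m,p,q\in M$, $c\in C$, $b,f\in B$ and $b'\in B'$:
\begin{gather}
(a\ta)b=a(\ta b),\qquad(ab)b'=a(bb'),\label{Q0}\\
(am)\ta=a(m\ta),\qquad ma\circ p=m\circ pa,\label{Q1}\\
(a\ta)m=2a(\ta m)_C+\sigma\ta\sigma a\sigma m,\qquad a(m\circ p)=2(am)_C\circ p+\sigma m\circ\tau a\tau p,\label{Q2}\\
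T(m,p,q)+T(p,q,m)+T(q,m,p)=0,\quad\text{where }T(m,p,q)=((\tau m\circ p)\sigma q)_C,\label{Q3}\\
\sigma((\sigma m\circ\sigma p)c)+\tau((c\circ\tau m)p)+(c\circ\tau p)m=0,\label{Q4}\\
(ab)f=a(bf),\quad(am)b=(mb)a,\quad(ma)b=m(ab),\quad bf\circ m=b(mf),\label{Q5}\\
(m\circ m)b=2m(m^*b),\qquad(bb')m=b(m^*b')+b'(m^*b),\qquad(bb)b=0.\label{Q6}
\end{gather}
\end{defn}

\begin{thm}\label{id4}
For $n=4$, $N(\fb)$ is admissible if and only if $\fb$ is a coordinate algebra.
\end{thm}
\begin{proof}
The test quadruples $\{12',23',34',41'\}$ and $\{1',12',23',3\}$ give the associativity of $A$, and \eqref{Q0} with its dual. The remaining test quadruples are
\begin{gather*}
\{31',42',12,12\},\quad\{12',23',23,34\},\quad\{11,23,24,34\},\\
\{31',1,2,14\},\quad\{1,2',23,24\},\quad\{1,2,3,4\}.
\end{gather*}
The six blocks of the following table cover their triples, up to sign and permutation. The entries follow from \eqref{r3} and \eqref{r4}.
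{\small
\[
\begin{array}{l|c|ccc}
x,y,z&&(x\cdot y)\cdot z&x\cdot(y\cdot z)&(x\cdot z)\cdot y\\ \hline
a_{31'},\ta_{42'},m_{12|34}&34|12&0&a(m\ta)&-(am)\ta\\
a_{42'},m_{12|34},p_{12|34}&13'&-ma\circ p&0&-pa\circ m\\ \hline
a_{12'},\ta_{23'},m_{32|14}&12|34&(a\ta)m&2a(\ta m)_C&\sigma\ta\sigma a\sigma m\\
a_{23'},m_{32|14},p_{34|12}&21'&-2(am)_C\circ p&-a(m\circ p)&\sigma m\circ\tau a\tau p\\ \hline
m_{12|34},p_{13|42},q_{14|23}&11&T(m,p,q)&-T(p,q,m)&-T(q,m,p)\\
c_{11},m_{32|14},p_{42|13}&12|34&-2\tau((c\circ\tau m)p)&2\sigma((\sigma m\circ\sigma p)c)&2(c\circ\tau p)m\\ \hline
a_{31'},b_1,f_2&32|14&(ab)f&a(bf)&0\\
a_{31'},m_{14|32},b_2&1'&(am)b&(mb)a&0\\
a_{31'},m_{41|23},b_1&2'&(ma)b&0&m(ab)\\
b_1,f_2,m_{14|32}&13'&bf\circ m&b(mf)&0\\ \hline
m_{23|14},p_{24|13},b_1&2&(m\circ p)b&m(p^*b)&p(m^*b)\\
b_1,b'_{2'},m_{23|14}&13|24&(bb')m&b(m^*b')&b'(m^*b)\\ \hline
b_1,f_2,h_3&4'&-(bf)h&(fh)b&(bh)f
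\end{array}
\]}%
These rows are the identities \eqref{Q1}--\eqref{Q6}, in order. The first and last identities of \eqref{Q6} appear in linearized form; note that $(bf)h=(fb)h$ because $CB=0$. Now apply Proposition \ref{test}.
\end{proof}

\section{Central extensions and classification}\label{s5}

\subsection{Inner derivations}
Let $\fb$ be a coordinate algebra, let $N=N(\fb)$, and let $d$ be given by \eqref{dform}. The identities of Section \ref{s4} all have degree three. We now show that the identities of higher degree needed for a Lie algebra follow from them.

\begin{prop}\label{der}
Each $d(x,y)$ is a derivation of $N$, and
\[
\theta(x,y,z):=d(x\cdot y,z)+d(y\cdot z,x)+d(z\cdot x,y)=0.
\]
Every derivation $\varphi$ of $N$ commuting with $\g$ satisfies
\begin{equation}\label{equi}
[\varphi,d(x,y)]=d(\varphi x,y)+d(x,\varphi y).
\end{equation}
\end{prop}
\begin{proof}
Let $\Alt$ denote the signed sum over all permutations of $x_1,\dots,x_4$. Anticommutativity gives $\Alt\,(x_1\cdot x_2)\cdot(x_3\cdot x_4)=0$, and therefore
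\[
2\Alt J(x_1,x_2,x_3)\cdot x_4=6\Alt\,((x_1\cdot x_2)\cdot x_3)\cdot x_4=3\Alt J(x_1\cdot x_2,x_3,x_4).
\]
Put $\Delta_{x,y}(z,w)=d(x,y)(z\cdot w)-(d(x,y)z)\cdot w-z\cdot(d(x,y)w)$. Substituting \eqref{adm} on both sides, we get
\begin{equation}\label{bianchi}
3\Alt\Delta_{x_1,x_2}(x_3,x_4)+2\Alt\theta(x_1,x_2,x_3)x_4=0.
\end{equation}

Take $x_3,x_4$ of weights $\mu,\nu$, with $\mu$, $\nu$ and $\mu+\nu$ non-zero. Take $x_1,x_2$ of opposite extremal weights outside the span of $\mu$ and $\nu$. Then $x_1,x_2$ is the only pair of total weight zero, and no triple has total weight zero. So \eqref{bianchi} reduces to $\Delta_{x_1,x_2}(x_3,x_4)=0$. As $\Delta_{x,y}$ is invariant in $(x,y)$ and is an equivariant bilinear map, Lemma \ref{tri} gives $\Delta=0$.

Next take $x_1,x_2,x_3$ of non-zero weights with sum zero, and $x_4$ of extremal weight outside their span. Then \eqref{bianchi} reduces to $\theta(x_1,x_2,x_3)x_4=0$. Hence $\theta=0$ by Lemma \ref{tri}.

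Finally, \eqref{equi} follows by applying $\varphi$ to \eqref{adm} and using Lemma \ref{uniq}.
\end{proof}

\subsection{The classification}
Let $\{N,N\}$ be the quotient of $\wedge^2N$ by the span of $\g.(\wedge^2N)$ and of the elements
\[
(x\cdot y)\wedge z+(y\cdot z)\wedge x+(z\cdot x)\wedge y.
\]
Write $\{x,y\}$ for the image of $x\wedge y$. By Proposition \ref{der}, $d$ induces a linear map $\{N,N\}\to\End_\g N$, and the derivations $d(\xi)$ act on $\{N,N\}$. Define
\[
\widehat{\cL}(\fb)=N\oplus\{N,N\},\qquad\HF(\fb)=\ker d,\qquad\cL(\fb)=\widehat{\cL}(\fb)/\HF(\fb)=N\oplus d(N,N).
\]
For $x,y\in N$ and $\xi,\eta\in\{N,N\}$ the bracket is
\[
[x,y]=x\cdot y+\{x,y\},\qquad[\xi,x]=-[x,\xi]=d(\xi)x,\qquad[\xi,\eta]=d(\xi)\eta.
\]
The next theorem contains Theorem \ref{main}.

\begin{thm}[Classification]\label{class}
Let $n\ge4$.
\begin{enumerate}
\item For every coordinate algebra $\fb$, the algebra $\widehat{\cL}(\fb)$ is a $\Theta_n$-graded Lie algebra with reduced algebra $N(\fb)$ and center $\HF(\fb)$.
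\item Every $\Theta_n$-graded Lie algebra is isomorphic to $\widehat{\cL}(\fb)/Z$ for a coordinate algebra $\fb$ and a subspace $Z\subseteq\HF(\fb)$. The pair $(\fb,Z)$ is unique up to isomorphism.
\item The algebra $\widehat{\cL}(\fb)$ is the universal covering algebra of $\cL(\fb)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The defining relation of $\{N,N\}$, applied to $x_1\cdot x_2,x_3,x_4$ and alternated, gives $\Alt\{(x_1\cdot x_2)\cdot x_3,x_4\}=0$. By \eqref{adm} it follows that $\Alt\{d(x_1,x_2)x_3,x_4\}=0$. Take $x_1,x_2$ of extremal weights $\pm\mu$ and $x_3,x_4$ of extremal weights $\pm\nu$, where $\nu\ne\pm\mu$. The surviving terms give
\[
d(x_1,x_2)\{x_3,x_4\}+d(x_3,x_4)\{x_1,x_2\}=0.
\]
Hence the bracket is anticommutative.

By Proposition \ref{der}, $\ad\xi$ is a derivation of the bracket for each $\xi\in\{N,N\}$. For three elements of $N$, the two components of the Jacobi identity are \eqref{adm} and the defining relation of $\{N,N\}$. So $\widehat{\cL}(\fb)$ is a Lie algebra.

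For $x,y\in\g$ and $z\in N$, invariance turns the defining relation into $-\{x\cdot y,z\}=0$. Thus $\{\g,N\}=0$, so $\g$ is a subalgebra acting on $N$ in the given way. It centralizes $\{N,N\}$ by the Jacobi identity. Since $N=[\g,N]$ generates $\widehat{\cL}(\fb)$, this algebra is $\Theta_n$-graded. Its center is a trivial submodule centralizing $N$, so it equals $\ker d$.

(2) Let $L=N\oplus D$ be $\Theta_n$-graded. Its reduced algebra is admissible. By Propositions \ref{mult5} and \ref{mult4} and Theorems \ref{id5} and \ref{id4}, we have $N=N(\fb)$ for a coordinate algebra $\fb$ determined by $L$. The Jacobi identity in $L$ shows that $\{x,y\}\mapsto\langle x,y\rangle$ is well defined. It also shows that this map, together with the identity on $N$, is a homomorphism $\widehat{\cL}(\fb)\to L$. Its image is an ideal containing $\g$, so it is surjective. Its kernel $Z$ lies in $\ker d$ and is determined by $L$.

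(3) By \cite[Section 5.1]{BY}, the universal covering algebra $U$ of a $\Theta_n$-graded Lie algebra is $\Theta_n$-graded, and the covering map is bijective on the weight spaces of non-zero weight. So the universal covering algebra $U$ of $\cL(\fb)$ has reduced algebra $N(\fb)$. By (2), the perfect algebra $\widehat{\cL}(\fb)$ is a central extension of $U$. Hence it equals $U$.
\end{proof}

\begin{example}\label{ex}
(1) Let $L$ be split simple and let $\g$ correspond to a subsystem of type $A_3$ or $A_4$ consisting of long roots. Every other root pairs with the coroots of $\g$ to give $0$ or $\pm1$. Its restriction is therefore zero or minuscule, so it lies in $\Theta_n$. Thus the types $F_4,E_6,E_7,E_8$ occur for $n=4$, and $E_6,E_7,E_8$ occur for $n=5$.

In the latter case take the simple roots $\alpha_1,\alpha_3,\alpha_4,\alpha_2$ for $\g$, in Bourbaki's numbering. The root spaces with $\alpha_5$-coefficient $1$ form a sum of copies of one of the modules $\Lambda,\Lambda'$. This sum is not abelian, as the highest root has $\alpha_5$-coefficient at least $2$. So \eqref{cond} fails.

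(2) The standard $\mathbb Z_3$-grading $\mathfrak e_7=(sl_6\oplus sl_3)\oplus(\Lambda\otimes\F^3)\oplus(\Lambda'\otimes(\F^3)')$ shows that $\mathfrak e_7$ is $\Theta_6$-graded and violates \eqref{cond}.

(3) Let $\mathfrak k=\bigoplus_{k=1}^4\mathfrak k_k$ be any graded Lie superalgebra with $\mathfrak k_k$ of parity $k$. Then $sl_5\ltimes\bigoplus_k(\wedge^kV\otimes\mathfrak k_k)$ is a $\Theta_5$-graded Lie algebra. It violates \eqref{cond} as soon as $[\mathfrak k_1,\mathfrak k_2]\ne0$.
\end{example}

\subsection{Prime and simple algebras}
Recall that a Lie algebra is \emph{prime} if the bracket of any two non-zero ideals is non-zero.

\begin{thm}\label{simple}
Let $n=5$ or $6$ and let $L$ be a prime $\Theta_n$-graded Lie algebra which violates \eqref{cond}. Then $C=C'=0$, the algebra $A$ is a commutative domain, and $L$ is a torsion-free Lie algebra over $A$.

If $L$ is simple, then $A$ is a field and $L$ is split over $A$. Its type is $E_6$, $E_7$ or $E_8$ if $n=5$, and $E_7$ if $n=6$.
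\end{thm}
\begin{proof}
Since $L$ is centerless, $L=\cL(\fb)$. We use each statement below together with its dual. An \emph{ideal} of $\fb$ will mean a subspace $\fu$ which is the sum of its intersections with $A,\bar A,M,M',B,B'$ and is stable under the involution and under all products with $\fb$. It defines an ideal $N_\fu$ of $N$. By \eqref{dform} and \eqref{equi}, $U=N_\fu+d(N_\fu,N)$ is an ideal of $L$.

\emph{Step 1: an ideal $\fu$ with $\fu\times\fb=0$ is zero.} Give $D$ degree $0$. A bracket of homogeneous elements preserves degree unless it is a cross product, so all brackets with elements of $U$ preserve degree. Let $[x,y]\ne0$ be one of the brackets in \eqref{cond}, and let $u\in U$ be homogeneous. The degrees of the two sides of
\[
[u,[x,y]]=[[u,x],y]+[x,[u,y]]
\]
differ by $n$, so both sides vanish. Thus the centralizer of $U$ is a non-zero ideal, and $U=0$.

\emph{Step 2: $A$ is commutative.} Let $X\subseteq M\oplus B$ and $X'\subseteq M'\oplus B'$ be the spans of the cross products lying in these spaces. By \eqref{B},
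\[
\fp=\{a\in A\mid aX=0,\ \bar aX'=0\}
\]
is an ideal of $A$ containing all commutators.

Call $c\in M$ \emph{inert} if $c\times\fb=0$. The inert elements are stable under the involution and under multiplication by $A$ and $\bar A$. They include $C$, $\fp M$ and all elements $am-m\bar a$. Every associator in \eqref{A} with an inert argument vanishes. Let $c$ be inert, and let $p\in M$, $y\in M\oplus B$, $m',p'\in M'$ and $y'\in M'\oplus B'$. Then \eqref{B} gives
\begin{align}
\overline{cm'}\,(p\times y)&=c(m'p)\times y=0,\label{i1}\\
(cm')(p'\times y')&=\bar m'\bar cp'\times y'=\bar p'cm'\times y'=(\bar cp')(m'\times y').\label{i2}
\end{align}
Let $K$ be the space of inert $c$ with $cM'+\bar cM'\subseteq\fp$, and define $K'$ dually. If $c\in\fp M$, then $cM'\subseteq\fp$. Applying \eqref{i1} and \eqref{i2} to $\bar c$ gives $\bar cM'\subseteq\fp$ as well. Thus $\fp M\subseteq K$.

It follows that $\fu_0=\fp+\bar\fp+K+K'$ is an ideal of $\fa$, stable under the involution. The associators in \eqref{A} vanish when one argument lies in $\fu_0$. So $\fu=\fu_0+\fu_0\cB$ is stable under the ordinary products with $\fb$. Moreover $\fu\times\fb=0$, by \eqref{B} and the second identity in \eqref{F}. Step 1 now gives $\fp=0$ and $K=0$. In particular, $A$ is commutative.

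\emph{Step 3: $L$ is an algebra over $A$.} Let $a\in A$, $m'\in M'$ and $x\in X$. We first show that
\[
\bar a(m'x)=m'(ax).
\]
If $x\in M$, then $x$ and $ax$ lie in $E$, so $ax=x\bar a$, and the formula follows from the commutativity of $\bar A$. If $x=p'\times q'\in B$, then \eqref{B} and \eqref{C} give
\[
\bar a(m'x)=-p'(\bar am'\times q')=-p'(m'\times\bar aq')=m'(ax).
\]
Now let $m\in M$. By \eqref{A} and \eqref{B}, the expression $m(m'x)=(mm')x+m'\times(m\times x)$ is $A$-linear in $x$. Hence
\[
(m\bar a)(m'x)=m(m'(ax))=(am)(m'x).
\]
So the inert element $c=am-m\bar a$ satisfies $(cm')X=0$. By \eqref{i1}, $cM'\subseteq\fp$. As $-\bar c$ has the same form as $c$, we obtain $c\in K=0$.

Thus $a+\bar a$ is central in $\fa$. Let $a$ act on $\fb$ as multiplication by $a+\bar a$. By \eqref{A} and \eqref{B}, all operations of $\fb$ are $A$-bilinear. By \eqref{dform}, so is the bracket of $L$. For $a\ne0$, the kernel of $a$ on $L$ and the non-zero ideal $aL$ are commuting ideals. Hence $L$ is torsion-free and $A$ is a domain.

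\emph{Step 4: $C=0$.} For $c\in C$, formula \eqref{i2} reads
\[
(cm')(p'\times y')=-(cp')(m'\times y').
\]
Taking $p'=m'$ gives $(cm')(m'\times y')=0$. Multiplying the formula by $cm'$ therefore gives $(cm')^2X=0$. With \eqref{i1} we get $(cm')^2\in\fp=0$, so $cm'=0$. Hence $c\in K=0$. This proves the first assertion.

\emph{Step 5: a Clifford module.} From now on $L$ is simple. Then $aL=L$ for all $a\ne0$, so $A$ is a field. We identify $\bar A$ with $A$ and regard $mm'$ and $bb'$ as pairings $E\times E'\to A$ and $B\times B'\to A$. By \eqref{A},
\begin{equation}\label{pair}
(mb')f'=m(b'f')=(mf')b'\qquad(m\in E,\ b',f'\in B').
\end{equation}
Together with \eqref{C} for $n=6$, or the first identity in \eqref{F} for $n=5$, this shows that the kernels of the pairings form an ideal of $\fb$. This ideal does not meet $A$, so it is zero. Thus the pairings are non-degenerate.

Define a graded space $W=W_0\oplus\dots\oplus W_\ell$ by
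\begin{align*}
W&=Aw_0\oplus E\oplus B'\oplus B\oplus E'\oplus Aw_\ell&&(n=5,\ \ell=5),\\
W&=Aw_0\oplus E\oplus E'\oplus Aw_\ell&&(n=6,\ \ell=3).
\end{align*}
For $m\in E$ and $p'\in E'$ define operators $\lambda(m)$ of degree $1$ and $\iota(p')$ of degree $-1$ by
\begin{align*}
\lambda(m)&\colon\ w_0\mapsto m,\quad y\mapsto m\times y,\quad y'\mapsto my';\\
\iota(p')&\colon\ w_\ell\mapsto p',\quad y\mapsto p'y,\quad y'\mapsto-p'\times y'.
\end{align*}
Here $y$ lies in $E$ or $B$, $y'$ lies in $E'$ or $B'$, and scalar values are read in $W_\ell$ and $W_0$, respectively. The identities \eqref{C}, \eqref{F} and \eqref{A} give
\[
\lambda(m)^2=\iota(p')^2=0,\qquad\lambda(m)\iota(p')+\iota(p')\lambda(m)=mp'.
\]
These are the relations of a Clifford algebra. Hence any dual systems $m_1,\dots,m_r\in E$ and $m_1',\dots,m_r'\in E'$ give a graded decomposition
\[
W\cong\textstyle\bigwedge(A^r)\otimes W^0,\qquad W^0=\bigcap_i\ker\iota(m_i').
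\]
Since $w_0\in W^0$, we have $r\le\ell$. So we may take $r=\dim E=\dim E'$, and then $W_1^0=0$. The top component of $W^0$ has degree $\ell-r$ and dimension $1$, whence $r\ne\ell-1$. Also $r\ge2$. Otherwise $E\times E=0$, then $E\times B=0$ by \eqref{F} and non-degeneracy, and dually, so that \eqref{cond} would hold.

\emph{Step 6: identification.} If $n=6$, then $r=3$ and $E\times E=E'$. By \eqref{E} we have $E'B=0$, so $(mp')b=m(p'b)=0$ and $B=0$. Dually, $B'=0$.

If $n=5$, then $r=5$, $3$ or $2$, and the Hilbert series of $W^0$ is $1$, $1+t^2$ or $1+t^3$, respectively. In the last case $W_2^0=0$ because $\dim W_4=2$.

In all cases $W$ is either a simple Clifford module (if $r=\ell$) or the sum of the two simple modules generated by $w_0$ and $w_\ell$. So $r$ determines $W$ together with these two vectors; when $r=\ell$, rescale $m_1$ to normalize $\lambda(m_1)\cdots\lambda(m_r)w_0$. This determines all operations involving $E$ or $E'$.

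For $n=5$ it remains to determine the pairing $B\times B'\to A$, since the products $BB$ and $B'B'$ are then given by \eqref{pair} and its dual. The first identity in \eqref{F} and its dual determine the pairing whenever one argument is a cross product. For $r=2,5$ this is enough, because $B'=E\times E$. For $r=3$ let $x$ span $W_2^0$. Then $B'=(E\times E)\oplus Ax$ and $B=E(E\times E)\oplus Ex$, where $Ex=E'\times E'$. The remaining values are $(m(p\times q))x=(mx)(p\times q)$, by \eqref{pair}, and these are already determined.

Thus over the field $A$ there are at most three possibilities for $\fb$, and hence for $L$, when $n=5$, and at most one when $n=6$. By Example \ref{ex}, these are the split algebras listed.
\end{proof}

Consequently, for $n\ge5$, a simple $\Theta_n$-graded Lie algebra is either one of the unitary algebras of \cite{BY} modulo its center, or one of the split exceptional algebras of Theorem \ref{simple}.

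\end{document}
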